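\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathscr M}
\newcommand{\HH}{\mathscr H}
\newcommand{\dd}{\mathsf d}
\newcommand{\dist}{\operatorname{dist}}

\title[Quadratic systems in heterogeneous isotropic media]{Reaction-Diffusion-Advection Systems in Heterogeneous Isotropic Media: Quadratic Growth, Interfaces, and the Critical H\"older Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

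\begin{abstract}
We study mass-controlled reaction-diffusion-advection systems in which every species has its own scalar, non-smooth diffusivity. For non-smooth coefficients, global bounded solutions are known under an intermediate sum condition of order $r<1+2/n$, which leaves out general quadratic reactions in three dimensions. We prove that order two is admissible in every dimension when the diffusivities are piecewise Lipschitz, with jumps of any size across curved interfaces, corners and junctions. Continuous coefficients can be worse. For $C^\alpha$ diffusivities and $r\le2$, the Dirichlet problem is globally solvable if $r<1+\frac{2}{n(1-\alpha)}$. Above this value, a mass-conserving system of two species with time-independent diffusivities blows up in finite time. The critical H\"older exponent for quadratic systems is therefore $1-2/n$, which is $1/3$ in dimension three. For the no-flux problem an entropy inequality removes the threshold: piecewise H\"older continuity with any exponent then suffices. We apply the results to reversible reactions and to Lotka--Volterra systems.
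\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem setting}
Throughout, $n\ge2$, $m\ge2$, and $\Omega\subset\R^n$ is a bounded Lipschitz domain with outer normal $\nu$. The concentrations $u=(u_1,\dots,u_m)$ satisfy
\begin{equation}\label{Sys}
\begin{cases}
\pa_tu_i-\na\cdot(d_i(x,t)\na u_i)+\na\cdot(B_i(x,t)u_i)=F_i(x,t,u),&x\in\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x),&x\in\Omega,
\end{cases}
\end{equation}
together with one of the boundary conditions
\[
\text{(D)}\quad u_i=0\ \text{ for all } i,\qquad\qquad \text{(N)}\quad (d_i\na u_i-B_iu_i)\cdot\nu=0\ \text{ for all } i.
\]
The medium is isotropic: the $d_i$ are measurable \emph{scalar} functions on $\R^n\times\R_+$. We always assume that the $B_i$ are measurable and that
\begin{equation}\label{ell}
0<\lambda\le d_i\le\Lambda,\qquad |B_i|\le\Gamma .
\end{equation}
The reactions are measurable in $(x,t)$ and obey the hypotheses of Fitzgibbon, Morgan, Tang and Yin \cite{FMTY}. For $x\in\Omega$, $t\ge0$, $u\in\R^m_+$ and all $i$:
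\begin{itemize}
\item[(F1)] $F_i$ is locally Lipschitz in $u$, uniformly on bounded sets of $(x,t)$;
\item[(F2)] $F_i(x,t,u)\ge0$ if $u_i=0$ (quasi-positivity);
\item[(F3)] $\sum_jc_jF_j\le K_1\sum_ju_j+K_2$, with constants $c_j>0$ and $K_1,K_2\in\R$ (mass control);
\item[(F4)] $\sum_{j\le i}a_{ij}F_j\le K_3(1+|u|^r)$, with constants $a_{ij}\ge0$, $a_{ii}>0$ and $r\ge1$ (intermediate sums of order $r$);
\item[(F5)] $F_i\le K_4(1+|u|^\ell)$ for some $\ell>0$.
\end{itemize}
Reactions of at most quadratic growth satisfy (F4) with $r=2$. So do many reactions of higher degree, since the leading terms may cancel in (F4). Our question is which heterogeneous media admit the order $r=2$.

\subsection{State of the art and Motivation}
Conditions (F1)--(F3) alone do not exclude blow-up, even for constant $d_i$ \cite{PS00,PS23}; see the survey \cite{Pierre}. For constant $d_i$ and quadratic reactions, global existence in all dimensions goes back to Kanel \cite{Kanel} in the whole space. It was established by Souplet \cite{Souplet} and by Caputo, Goudon and Vasseur \cite{CGV} under an entropy inequality, and by Fellner, Morgan and Tang \cite{FMT} without it. A short proof for the four-species model with $n\le3$ appeared recently in \cite{BDD26}. Intermediate sums of order two, again with constant $d_i$, were treated by Morgan and Tang \cite{MT} for $n\le2$ and by Bouton, Desvillettes and Dietert \cite{BDD} for $n\le4$.

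These works use the identity $\sum_i\na\cdot(d_i\na u_i)=\Delta\sum_id_iu_i$, which fails in a heterogeneous medium. Duality arguments survive for sufficiently regular coefficients \cite{DFPV,BFPR}. But habitats made of different patches, as in the epidemic model of \cite{FLM}, lead to coefficients with jumps, and so do composite materials.

For bounded measurable diffusion matrices, global existence was proved in \cite{FMTY} for
\begin{equation}\label{old}
r<1+\frac2n .
\end{equation}
Sun, Tang and Yang \cite{STY} added the endpoint under an entropy inequality. For $n=3$ this means $r\le5/3$. To our knowledge, no earlier result gives global bounded solutions for $A_1+A_2\rightleftharpoons A_3+A_4$ in a three-dimensional body made of two arbitrary homogeneous materials. We show that for isotropic media the gap between \eqref{old} and $r=2$ closes in the presence of jumps, and we determine how it depends on the H\"older regularity of the coefficients.

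\subsection{Main results and key ideas}
Let $Q_T=\Omega\times(0,T)$. Put $\mathcal V=H^1_0(\Omega)$ under (D) and $\mathcal V=H^1(\Omega)$ under (N).

\begin{definition}
A \emph{solution} on $[0,T]$ consists of functions $0\le u_i\in L^\infty(Q_T)\cap L^2(0,T;\mathcal V)$ with $\pa_tu_i\in L^2(0,T;\mathcal V')$ and $u_i(0)=u_{i,0}$, such that for a.e.\ $t$
\[
\langle\pa_tu_i,\varphi\rangle+\int_\Omega(d_i\na u_i-B_iu_i)\cdot\na\varphi=\int_\Omega F_i\varphi\qquad\text{for all }\varphi\in\mathcal V.
\]
We call \eqref{Sys} \emph{globally well posed} if the following two statements hold for all non-negative $u_0\in L^\infty(\Omega)^m$. There is a unique solution on every interval $[0,T]$. If $\sup_{t\ge0}\|u(t)\|_{L^1}<\infty$, in particular if $K_1<0$ or $K_1=K_2=0$, then $u\in L^\infty(\Omega\times\R_+)^m$.
\end{definition}

\begin{definition}\label{def:pw}
Let $0<\alpha\le1$. The medium is \emph{piecewise $C^\alpha$} (\emph{piecewise Lipschitz} if $\alpha=1$) if for every $x_*\in\overline\Omega$ there are a $C^2$ diffeomorphism $Y$ from a neighbourhood of $x_*$ onto a ball centred at $Y(x_*)=0$, and finitely many hyperplanes through $0$, with the following property. Call \emph{cells} the preimages of the pieces into which the hyperplanes cut the ball. Then
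\[
|d_i(x,t)-d_i(x',t)|\le C|x-x'|^\alpha\qquad\text{for $x,x'$ in the same cell and all $t\ge0$}.
\]
Under (N) we also require each cell to be contained in $\Omega$ or disjoint from it.
\end{definition}

Examples are smooth inclusions, transversally crossing $C^2$ interfaces, and arbitrary finite polyhedral partitions, including checkerboards. No regularity in time is assumed. We set
\begin{equation}\label{kappa}
\kappa=\frac12\Big(\frac{\lambda}{4\Lambda}\Big)^{n/2}.
\end{equation}
Our first result says that jumps do no harm.

\begin{theorem}\label{thm1}
Assume \eqref{ell} and {\rm(F1)--(F5)} with $r\le2+\kappa/2$. If the medium is piecewise Lipschitz, then \eqref{Sys} with {\rm(D)} or {\rm(N)} is globally well posed.
\end{theorem}

For H\"older continuous coefficients the answer depends on the exponent.

\begin{theorem}\label{thm2}
Let $0<\alpha<1$. Assume \eqref{ell} and $|d_i(x,t)-d_i(x',t)|\le C|x-x'|^\alpha$ for all $x,x',t$. Assume {\rm(F1)--(F5)} with
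\begin{equation}\label{crit}
r\le2\qquad\text{and}\qquad r<1+\frac{2}{n(1-\alpha)} .
\end{equation}
Then \eqref{Sys} with {\rm(D)} is globally well posed.
\end{theorem}

The second bound in \eqref{crit} cannot be raised.

\begin{theorem}\label{thm3}
Let $0<\alpha<1$, $r>1+\frac{2}{n(1-\alpha)}$ and $\eps>0$. There exist
\begin{itemize}
\item a time-independent $d_1\in C^\alpha(\R^n)$, smooth outside one point, with $|d_1-1|\le\eps$,
\item a function $k\in L^\infty(\Omega\times\R_+)$ and bounded non-negative initial data,
\end{itemize}
such that the solution of
\begin{equation}\label{BU}
\begin{cases}
\pa_tu_1-\na\cdot(d_1(x)\na u_1)=k(x,t)\,u_1u_2\,(1+u_1+u_2)^{r-2},\\
\pa_tu_2-\Delta u_2=-k(x,t)\,u_1u_2\,(1+u_1+u_2)^{r-2}
\end{cases}
\end{equation}
becomes unbounded in finite time. This holds for {\rm(D)} and for {\rm(N)}. The reactions in \eqref{BU} satisfy {\rm(F1)--(F5)} with this $r$ and with $F_1+F_2=0$.
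\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Let $n\ge3$ and $r=2$. All systems covered by Theorem \ref{thm2} are globally well posed if $\alpha>1-2/n$, and blow-up occurs if $\alpha<1-2/n$.
\item As $\alpha\to0$ the threshold tends to the one in \eqref{old}. The exponent of \cite{FMTY} is thus optimal already for scalar, continuous, time-independent diffusivities that are almost equal.
\item With four species, the reactions in Theorem \ref{thm3} can be made independent of $(x,t)$; see Remark \ref{rem:aut}.
\end{itemize}
\end{remark}

Reversible reactions satisfy an entropy inequality: there are $\mu_i\in\R$ and $K_5\ge0$ with
\begin{equation}\label{E}\tag{E}
\sum_iF_i(x,t,u)(\log u_i+\mu_i)\le K_5\Big(1+\sum_iu_i\log(1+u_i)\Big),\qquad u\in(0,\infty)^m.
\end{equation}
This rules out the mechanism behind Theorem \ref{thm3}.

\begin{theorem}\label{thm4}
Assume \eqref{ell}, \eqref{E} and {\rm(F1)--(F5)} with $r\le2+\kappa/2$. If the medium is piecewise $C^\alpha$ for some $\alpha>0$, then \eqref{Sys} with {\rm(N)} is globally well posed.
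\end{theorem}

We do not decide the endpoint $r=1+\frac2{n(1-\alpha)}$. Nor do we treat (N) in Theorem \ref{thm2}, or piecewise H\"older media without \eqref{E}.

\medskip
The three existence theorems come from a bound on the mass in small balls,
\[
\int_{B_R(x)}\sum_ic_iu_i(\cdot,t)\le NR^{n-\beta}\qquad\text{with }\beta<2 .
\]
Together with the $L^p$-energy functions of \cite{FMTY}, it yields a sup-norm bound. For constant $d_i$, such a bound follows from the H\"older estimates for potentials of the mass in \cite{CGV,FMT,BDD}. Our way of exploiting it is close to the one-sided interpolation of \cite{BDD}. The new task is to prove it for variable $d_i$.

To this end we test the mass inequality with a radial function $\phi$ that is a backward supersolution for all diffusivities in $[\lambda,\Lambda]$ at once. Integration by parts leaves the term $\int u_i\na d_i\cdot\na\phi$. If the interfaces are cones with vertex at the centre of $\phi$, then $\na\phi$ is tangent to them, and \emph{the jumps contribute nothing, whatever their size}. A small correction of $\phi$ handles curvature. An induction over vertices, edges and faces then reaches every centre.

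The H\"older threshold has the following heuristic explanation. At concentration $E$, the reactions can exchange the species over a length $h=E^{-(r-1)/2}$. On that length $\na d_i$ acts as a drift of size $h^{\alpha-1}$, and the exchange can select its direction, as in the ratchet models of molecular motors \cite{JAP}. On a ball of radius $R$ this drift beats diffusion when $Rh^{\alpha-1}\gg1$. Bounded mass allows $E\sim R^{-n}$, which gives the threshold in \eqref{crit}. Theorem \ref{thm3} realises such a ratchet. As in \cite{PS00}, the solution is built first and the reaction is read off afterwards.

\subsection{Structure of the paper}
Subsection \ref{s:tools} collects the common tools. Theorems \ref{thm1}--\ref{thm4} are proved, in this order, in Subsections \ref{s:pw}--\ref{s:ent}. Section \ref{s:app} contains the applications. The two lemmas that construct the test functions are proved in Section \ref{s:tech}.

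\section{Proofs}

\subsection{Mass in small balls}\label{s:tools}
The usual contraction argument gives a unique solution on a maximal interval $[0,T_{\max})$, and this solution is unbounded if $T_{\max}<\infty$. Non-negativity follows from (F2) as in \cite[Lemma 2.1]{FMTY}. We fix $T<T_{\max}$, extend $u_i$ and $\na u_i$ by zero outside $\Omega$, and write
\[
\rho=\sum_ic_iu_i,\qquad N_0=1+\|\rho(0)\|_{L^\infty},\qquad \beta=2-\kappa\in(1,2),
\]
\[
M_T=\sup_{0\le t\le T}\int_\Omega\rho,\qquad \M(x,R)=\sup_{0\le t\le T}\int_{B_R(x)}\rho .
\]
Constants $C,c>0$ may depend on the data of the problem, but \emph{never on $T$}.

\subsubsection{The mass inequality}
\begin{lemma}\label{lem:mass}
For $0\le t_1<t_2\le T$ and every Lipschitz function $\phi\ge0$,
\[
\int_\Omega\rho\phi\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\Omega\Big[\rho\,\pa_t\phi-\sum_ic_i(d_i\na u_i-B_iu_i)\cdot\na\phi+\Big(K_1\sum_iu_i+K_2\Big)\phi\Big].
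\]
\end{lemma}
\begin{proof}
Under (N), test with $c_i\phi$ and use (F3). Under (D) we localise \cite[Lemma 2.2]{FMTY} and test with $c_i\phi\,h_\eps(u_i)$, where $h_\eps(z)=\min\{z/\eps,1\}$. The diffusion term containing $h_\eps'$ has the favourable sign. The drift term containing $h'_\eps$ is at most $C\iint_{\{0<u_i<\eps\}}|\na u_i|$, which tends to $0$. Finally, $F_ih_\eps(u_i)\to F_i1_{\{u_i>0\}}\le F_i$ by (F2). Let $\eps\to0$, sum over $i$ and use (F3).
\end{proof}
Taking $\phi=1$ shows that $M_T$ stays bounded for bounded $T$, and for all $T$ if $K_1<0$ or $K_1=K_2=0$. Global well-posedness thus follows once $\|\rho\|_{L^\infty(Q_T)}$ is bounded by an increasing function of $M_T$.

\subsubsection{From small balls to the sup-norm}
\begin{proposition}\label{pro:sup}
Let $r<1+2/\beta$, which holds if $r\le2+\kappa/2$. There are $C$ and $\gamma_0$ such that, for $N\ge1$, the bound
\begin{equation}\label{Mor}
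\M(x,R)\le NR^{n-\beta}\qquad\text{for all }x\in\R^n,\ R>0
\end{equation}
implies $\|\rho\|_{L^\infty(Q_T)}\le CN^{\gamma_0}$.
\end{proposition}
\begin{proof}
We first show, by a level set argument in the manner of \cite{Ledoux}, that for $p\ge2$ and a.e.\ $t$
\begin{equation}\label{interp}
\int_\Omega\rho^{p+2/\beta}\le CN^{2/\beta}\int_\Omega\rho^{p-2}|\na\rho|^2+CN^{p+2/\beta}.
\end{equation}
For small $R$, the Lipschitz domain $\Omega$ is covered with bounded overlap by subdomains of diameter at most $R$, measure at least $c_\Omega R^n$, and Poincar\'e constant at most $CR$. Given a level $l\ge C_1N$ with $C_1$ large, take $R=(2N/(c_\Omega l))^{1/\beta}$. By \eqref{Mor}, the set $\{\rho>l\}$ fills at most half of each subdomain. Poincar\'e's inequality for $\min\{(\rho-l)_+,l\}$ then gives
\[
l^2\,|\{\rho\ge2l\}|\le C(N/l)^{2/\beta}\int_{\{l<\rho<2l\}}|\na\rho|^2 .
\]
Multiplying by $l^{p-2+2/\beta}$ and summing over $l=2^jC_1N$, $j\ge0$, we get \eqref{interp}.

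Next we use the energy functions of \cite[Lemmas 2.4, 2.5, 4.1 and 4.2]{FMTY}. Under (F4), for each integer $p\ge2$ there is a homogeneous polynomial $\HH_p$ of degree $p$ with positive coefficients such that, for $u\in\R^m_+$, $d_i\in[\lambda,\Lambda]$ and $\xi_i\in\R^n$,
\[
\sum_{i,j}\pa_{ij}\HH_p(u)\,d_i\,\xi_i\cdot\xi_j\ge c|u|^{p-2}\sum_i|\xi_i|^2,\qquad \sum_i\pa_i\HH_p(u)F_i\le C(1+|u|)^{p-1+r}.
\]
Test the $i$-th equation with $\pa_i\HH_p(u)\in\mathcal V$ and absorb the drift by Young's inequality. This gives
\[
\frac{d}{dt}\int_\Omega\HH_p(u)+c\int_\Omega\rho^{p-2}|\na\rho|^2\le C\int_\Omega(1+\rho)^{p-1+r}.
\]
Since $r-1<2/\beta$, \eqref{interp} and Young's inequality yield $\frac d{dt}\int\HH_p+\int\HH_p\le CN^{\gamma_p}$ for some $\gamma_p$. Hence each norm $\sup_{t\le T}\|\rho(t)\|_{L^p}$ is bounded by a constant times a power of $N$. By (F5), the same is true of $\sup_{t\le T}\|F_i^+\|_{L^{n+2}}$.

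Finally, put $t_j=(t-j)_+$. The standard bound for subsolutions (\cite[Chapter III]{LSU}, \cite[Proposition 3.1]{Nittka}; see also \cite[Proposition 2.1]{FMTY}) reads
\[
\|u_i\|_{L^\infty(\Omega\times(t_1,t))}\le C\big(\|u_{i,0}\|_{L^\infty}+\|u_i\|_{L^2(\Omega\times(t_2,t))}+\|F_i^+\|_{L^{n+2}(\Omega\times(t_2,t))}\big),
\]
and the claim follows.
\end{proof}

\subsubsection{Passing to a smaller ball}
Given $x_0\in\R^n$, $0<R\le1$, $0<t_0\le T$ and $N\ge N_0$, we set
\begin{equation}\label{scale}
E=NR^{-\beta},\qquad v_i(y,s)=\frac{c_i}{E}\,u_i(x_0+Ry,\,t_0+R^2s),\qquad w=\sum_iv_i .
\end{equation}
Here $s\in I=[s_0,0]$, with $s_0=\max\{-1,-t_0/R^2\}$. We keep the names $d_i$ and $B_i$ for the rescaled coefficients. Since $E\ge1$, Lemma \ref{lem:mass} becomes
\begin{equation}\label{massw}
\pa_sw\le\sum_i\na\cdot(d_i\na v_i-RB_iv_i)+CR(1+w)\qquad\text{in }\R^n\times I,
\end{equation}
in the same integrated sense. The next lemma involves a number $\eta>0$ and the following condition on $(x_0,R,N)$.

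\begin{itemize}
\item[(A)] For each $t_0\in(0,T]$ there are $\psi\in C^{1,1}(B_1)$, measurable functions $\bar d_i$ with values in $[\lambda,\Lambda]$, and a vector field $J$, such that
\[
\big\|\psi-|y|^2\big\|_{C^{1,1}(B_1)}\le\eta,\qquad\|J\|_{L^1(B_{3/4}\times I)}\le\eta,
\]
and
\begin{equation}\label{ibp}
-\sum_i\iint d_i\na v_i\cdot\na\phi=\sum_i\iint\bar d_iv_i\Delta\phi+\iint J\cdot\na\phi
\end{equation}
for every $\phi=\Phi(\psi(y),s)$, with $\Phi$ smooth, that is supported in $B_{3/4}\times I$.
\end{itemize}

\begin{lemma}\label{lem:decay}
There are $\theta,\eta\in(0,1/5)$, independent of $T$, with the following property. If $R\le\eta$, $N\ge N_0$, $\M(x_0,R)\le NR^{n-\beta}$ and {\rm(A)} holds, then
\[
\M(x_0,\theta R)\le\tfrac12N(\theta R)^{n-\beta}.
\]
\end{lemma}
\begin{proof}
The hypothesis says that $\int_{B_1}w(\cdot,s)\le1$ for $s\in I$. Let $c_0,C_0$ be the constants of Lemma \ref{lem:barrier}. Fix $\theta$ so small that $c_0\theta^{-\kappa}\ge12C_0$, and let $\Phi$ be the function given by that lemma. Then $\phi=\Phi(\psi(y),s)$ is supported in $B_{3/4}\times I$. Comparing it with $\Phi(|y|^2,s)$, we find
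\[
\pa_s\phi+\bar d_i\Delta\phi\le C_0+C\eta,\qquad\phi(\cdot,-1)\le C_0+C\eta,\qquad \phi(\cdot,0)\ge12C_0\theta^{\beta-n}-C\eta\ \text{ on }B_\theta .
\]
Test \eqref{massw} with $\phi$ and use \eqref{ibp}. The field $J$ and the lower order terms contribute at most $C\eta$. The term at $s=s_0$ is at most $C_0+C\eta$ if $s_0=-1$. If $s_0>-1$, it is at most $C\eta$, because then $w(\cdot,s_0)\le N_0/E\le R$. Therefore
\[
(12C_0\theta^{\beta-n}-C\eta)\int_{B_\theta}w(\cdot,0)\le2C_0+C\eta .
\]
For small $\eta$ this gives $\int_{B_\theta}w(\cdot,0)\le\frac12\theta^{n-\beta}$. Scale back and take the supremum over $t_0$.
\end{proof}

\subsection{Media with interfaces: Proof of Theorem \ref{thm1}}\label{s:pw}
Fix a chart $Y$ as in Definition \ref{def:pw}. After shrinking the ball, $Y$ is $L$-bi-Lipschitz and has bounded second derivatives. Let $\mathcal K$ be the preimage of the closed concentric ball of half the radius. Finitely many such sets cover $\overline\Omega$. A ball that meets $\Omega$ lies in a ball of twice the radius centred in $\Omega$. It is therefore enough to prove \eqref{Mor} for $x\in\mathcal K$.

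For $x_0\in\mathcal K$, let $\Pi(x_0)$ be the intersection of those hyperplanes of the chart that contain $Y(x_0)$, or $\R^n$ if there are none. Let $\delta(x_0)\in(0,\infty]$ be the distance from $Y(x_0)$ to the union of the other hyperplanes. If $R\le\delta(x_0)/L$, every interface that meets $B_R(x_0)$ passes through $x_0$.

We shall use the following fact about linear subspaces $\Pi,\Pi'$:
\begin{equation}\label{sep}
\dist(z,\Pi\cap\Pi')\le C\dist(z,\Pi')\qquad\text{for all }z\in\Pi .
\end{equation}
It holds because the two distances are seminorms on $\Pi$ with the same kernel. Only finitely many pairs of subspaces will occur, so $C$ is uniform.

\begin{lemma}\label{lem:strata}
Let $0<R_1\le\eta$. Suppose that {\rm(A)} holds whenever $x_0\in\mathcal K$, $R\le\min\{R_1,\delta(x_0)/L\}$, $N\ge N_0$ and $\M(x_0,R)\le NR^{n-\beta}$. Then, with $C$ independent of $R_1$,
\[
\M(x_0,R)\le C(N_0+M_TR_1^{-n})R^{n-\beta}\qquad\text{for all }x_0\in\mathcal K,\ R>0 .
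\]
\end{lemma}
\begin{proof}
We use induction on $\dim\Pi(x_0)$. Put $R_*=\min\{R_1,\delta(x_0)/L\}$ and consider first $R\ge R_*$. If $R_*=R_1$, the claim follows from $\M\le M_T$. This case always occurs at the start of the induction, where $\delta(x_0)=\infty$.

If $R_*<R_1$, let $H$ be a hyperplane at distance $\delta(x_0)$ from $z=Y(x_0)$. Let $z'$ be the orthogonal projection of $z$ onto $\Pi(x_0)\cap H$. Then $|z'|\le|z|$, so $x'=Y^{-1}(z')\in\mathcal K$, and $\dim\Pi(x')<\dim\Pi(x_0)$. By \eqref{sep}, $|x'-x_0|\le CR_*$. Hence $B_R(x_0)\subset B_{CR}(x')$, and the induction hypothesis gives the claim.

Thus $\M(x_0,R_*)\le NR_*^{n-\beta}$ with $N=C(N_0+M_TR_1^{-n})\geq N_0$. Repeated use of Lemma \ref{lem:decay} gives the same bound at all radii $\theta^jR_*$. The remaining radii cost a factor $\theta^{-n}$. The induction has at most $n+1$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
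Let $x_0\in\mathcal K$, let $R\le\delta(x_0)/L$ be small, and assume $\M(x_0,R)\le NR^{n-\beta}$. Apply Lemma \ref{lem:tangent} to the map $y\mapsto R^{-1}(Y(x_0+Ry)-Y(x_0))$ and to the hyperplanes containing $Y(x_0)$. We obtain $\psi$ with
\begin{equation}\label{psiR}
\big\|\psi-|y|^2\big\|_{C^{1,1}(B_1)}\le CR
\end{equation}
whose gradient is tangent to every rescaled interface in $B_1$. For $\phi$ as in (A), the field $\na\phi=\Phi'\,\na\psi$ is Lipschitz and is tangent to the interfaces as well.

Each rescaled cell $\mathcal C$ is a Lipschitz domain, and $v_i\in H^1(\mathcal C)$ under either boundary condition. So for every Lipschitz function $d$ on $\mathcal C$ the divergence theorem gives, \emph{with no boundary term},
\begin{equation}\label{cell}
-\int_{\mathcal C}d\,\na v_i\cdot\na\phi=\int_{\mathcal C}v_i\,(d\,\Delta\phi+\na d\cdot\na\phi).
\end{equation}
Take $d=d_i$ and sum over the cells. This is \eqref{ibp} with $\bar d_i=d_i$ and $J=\sum_iv_i\na d_i$, the gradient being taken inside the cells. In the rescaled variables $|J|\le CRw$, so $\|J\|_{L^1(B_{3/4}\times I)}\le CR$.

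Hence the hypothesis of Lemma \ref{lem:strata} holds with some $R_1$ independent of $T$. We obtain \eqref{Mor} with $N=C(1+M_T)$, and Proposition \ref{pro:sup} completes the proof.
\end{proof}

\subsection{H\"older continuous media: Proof of Theorem \ref{thm2}}\label{s:hol}
Under (D) the extended functions $u_i$ lie in $L^2(0,T;H^1(\R^n))$. This time we let
\[
N=\max\Big\{N_0,\ \sup_{x\in\R^n,\,R>0}R^{\beta-n}\M(x,R)\Big\}.
\]
This number is finite because $\rho$ is bounded on $Q_T$, and we must estimate it in terms of $M_T$. Rescale as in \eqref{scale}, with arbitrary $x_0$, $t_0$ and $R\le1$. By the choice of $N$,
\begin{equation}\label{Morw}
\int_{B_\varrho(y)}w(\cdot,s)\le\varrho^{n-\beta}\qquad\text{for all }y\in\R^n,\ \varrho>0,\ s\in I.
\end{equation}
Put
\[
\omega=1+RE^{(r-1)/2},\qquad X=1+\sup_{y}\iint_{B_1(y)\times I}w^2<\infty,\qquad q=\frac{2\beta}{\beta+1}.
\]
The conjugate exponent is $q'=2\beta/(\beta-1)>4$. The constants in the next two lemmas do not depend on $x_0$, $t_0$, $R$ or $N$.

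\subsubsection{A gradient estimate}
\begin{lemma}\label{lem:grad}
For every $y$ we have $\|\na v\|_{L^q(B_2(y)\times I)}\le C\omega X^{1/q}$.
\end{lemma}
\begin{proof}
In (F4), replace the $k$-th inequality by the sum of the first $k$. After this, $a_{kj}>0$ for all $j\le k$. Put $S_k=\sum_{j\le k}b_{kj}v_j$ with $b_{kj}=a_{kj}/c_j$. Then, for $j\le k$,
\begin{equation}\label{SS}
v_j+S_j\le CS_k,\qquad S_k\le Cw,\qquad|\na v_j|\le C\sum_{l\le j}|\na S_l| .
\end{equation}
Since $r\le2$ and $E\ge1$, in the rescaled domain we have
\[
\pa_sS_k-\na\cdot\Big(d_k\na S_k+\sum_{j<k}b_{kj}(d_j-d_k)\na v_j-R\sum_{j\le k}b_{kj}B_jv_j\Big)\le C\omega^2(1+w)^2 .
\]
Let $\vartheta=2/\beta-1\in(0,1)$. Let $\zeta$ be a cut-off function that equals $1$ on $B_2(y)$ and is supported in $B_3(y)$. Following \cite{BG}, we use the bounded test function $\zeta^2\big(1-(1+S_k)^{-\vartheta}\big)$, which vanishes on the boundary of the domain. Write
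\[
D_k=\iint\zeta^2(1+S_k)^{-1-\vartheta}|\na S_k|^2 .
\]
The principal term is at least $\lambda\vartheta D_k$. The time derivative contributes at most $\int\zeta^2S_k(\cdot,s_0)\le C$, by \eqref{Morw}. The right-hand side contributes at most $C\omega^2X$. For $j<k$, \eqref{SS} gives
\[
\iint\zeta^2(1+S_k)^{-1-\vartheta}|\na v_j|^2\le C\sum_{l<k}D_l .
\]
By Young's inequality, all the remaining terms are therefore bounded by
\[
\frac{\lambda\vartheta}2D_k+C\sum_{l<k}D_l+C\iint_{B_3(y)\times I}(1+S_k)^{1+\vartheta},
\]
and the last integral is at most $CX$. Thus $D_k\le C\omega^2X+C\sum_{l<k}D_l$. By induction and \eqref{SS},
\[
\iint_{B_2(y)\times I}(1+w)^{-1-\vartheta}|\na v|^2\le C\omega^2X .
\]
Since $(1+\vartheta)q/(2-q)=2$, H\"older's inequality yields
\[
\iint_{B_2(y)\times I}|\na v|^q\le(C\omega^2X)^{q/2}(CX)^{1-q/2}\le C\omega^qX.\qedhere
\]
\end{proof}

Let $\bar d_i$ be the mollification in $y$ of the rescaled $d_i$ at length $1/\omega$. Then
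\[
\lambda\le\bar d_i\le\Lambda,\qquad|d_i-\bar d_i|\le CR^\alpha\omega^{-\alpha},\qquad|\na\bar d_i|\le CR^\alpha\omega^{1-\alpha}.
\]
Identity \eqref{ibp} holds for all compactly supported $C^{1,1}$ test functions, with
\[
J=\sum_i\big(v_i\na\bar d_i-(d_i-\bar d_i)\na v_i\big).
\]
By Lemma \ref{lem:grad}, for every $y$,
\begin{equation}\label{Jq}
\|J\|_{L^q(B_2(y)\times I)}\le C\eps X^{1/q},\qquad\text{where }\eps:=R^\alpha\omega^{1-\alpha}.
\end{equation}

\subsubsection{A local $L^2$-estimate}
The next lemma is a local form of the $L^2$-estimate of Pierre and Schmitt (see \cite{Pierre,DFPV}) that tolerates the error $J$.

\begin{lemma}\label{lem:L2}
There is $\eps_0>0$ such that $\eps\le\eps_0$ implies $X\le C$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a smooth cut-off function that equals $1$ on $B_1(y)$ and is supported in $B_2(y)$. Put $W=(1-\Delta)^{-1}(\zeta w)\ge0$. Fix $\beta'\in(\beta,2)$. The kernel $G$ of $(1-\Delta)^{-1}$ satisfies $G(z)\le C|z|^{\beta'-n}$ and $|\na G(z)|\le C|z|^{1-n}$. Summing \eqref{Morw} over dyadic annuli gives $W\le C$ on $B_2(y)$.

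Let $\mathcal M$ be the Hardy--Littlewood maximal operator. As in \cite{Hedberg}, we split the integral for $\na W$ at distance $\varrho$ and use \eqref{Morw} on the outer part:
\[
|\na W|\le C\big(\varrho\,\mathcal M(\zeta w)+\varrho^{1-\beta}\big)\qquad\text{for all }\varrho>0.
\]
Optimising in $\varrho$ gives $|\na W|\le C\mathcal M(\zeta w)^{1-1/\beta}$. Since $q'(1-1/\beta)=2$ and $\mathcal M$ is bounded on $L^2$,
\begin{equation}\label{Wq}
\|\na W\|_{L^{q'}(\R^n\times I)}\le CX^{1/q'} .
\end{equation}

By \eqref{massw} and \eqref{ibp},
\[
\pa_sw\le\Delta\sum_i\bar d_iv_i-\na\cdot\Big(J+R\sum_iB_iv_i\Big)+C(1+w).
\]
We multiply by $\zeta W$ and integrate. To justify this, first mollify the inequality in $(y,s)$ and define $W$ from the mollified $w$. All terms pass to the limit because $w$ is bounded, $w\in C(I;L^2)$ and $J\in L^2$. The left-hand side becomes $\frac12\frac d{ds}\int\zeta wW$. Moreover,
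\[
\Delta(\zeta W)=-\zeta^2w+\zeta W+2\na\zeta\cdot\na W+W\Delta\zeta .
\]
Hence
\[
\lambda\iint\zeta^2w^2\le\frac12\int(\zeta wW)(\cdot,s_0)+C\iint_{B_2(y)\times I}(1+w+|J|)(1+|\na W|).
\]
By \eqref{Morw}, \eqref{Jq} and \eqref{Wq}, the right-hand side is at most $CX^{1/2+1/q'}+C\eps X$. Taking the supremum over $y$, we get $X\le CX^{3/4}+C\eps X$, and the claim follows.
\end{proof}

\subsubsection{Closing the estimate}
\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\sigma=(r-1)(1-\alpha)/2$. Condition \eqref{crit} gives $n\sigma<1$, and hence $\beta\sigma<1$. We have
\[
\eps\le R^\alpha+RE^\sigma=R^\alpha+N^\sigma R^{1-\beta\sigma}.
\]
Let $R_0=c_1N^{-\sigma/(1-\beta\sigma)}$. If $c_1$ is small, then for all $R\le R_0$ Lemma \ref{lem:L2} applies, $R\le\eta$, and \eqref{Jq} gives $\|J\|_{L^1(B_1\times I)}\le\eta$. Thus (A) holds with $\psi=|y|^2$.

By Lemma \ref{lem:decay}, $R^{\beta-n}\M(x,R)\le N/2$ for all $x$ and all $R\le\theta R_0$. For larger radii we use $\M\le M_T$. The definition of $N$ now yields
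\[
N\le\max\big\{N_0,\ N/2,\ M_T(\theta R_0)^{\beta-n}\big\},\qquad\text{so}\qquad N\le N_0+CM_TN^{\frac{\sigma(n-\beta)}{1-\beta\sigma}} .
\]
The last exponent is less than $1$ exactly when $n\sigma<1$. Therefore $N$ is bounded in terms of $M_T$, and Proposition \ref{pro:sup} applies.
\end{proof}

\subsection{Blow-up: Proof of Theorem \ref{thm3}}\label{s:bu}
We may assume $0\in\Omega$. The singularity will form at $(x,t)=(0,1)$. Write
\[
\varrho=|x|,\qquad\tau=1-t,\qquad\dd=(\varrho^2+\tau)^{1/2},\qquad b=\frac{\alpha}{1-\alpha},\qquad\gamma=\frac{2(1+b)}{r-1}.
\]
The assumption on $r$ says that $\gamma<n$. Until the localisation step we take $\varrho\le1$ and $0\le\tau\le1$.

\subsubsection{A collapsing profile}
Let $\mathcal P_0(y)=\sum_{j\ge0}p_jy^{2j}$, where $p_0=1$ and
\[
(2j+2)(2j+n)\,p_{j+1}=(j+\gamma/2)\,p_j .
\]
Then $\mathcal P_0>0$, and $\tau^{-\gamma/2}\mathcal P_0(\varrho/\sqrt\tau)$ solves the heat equation. Since $\gamma<n$, we can choose a smooth function $\mathfrak m$ with $\mathfrak m'>0$ on $(0,\infty)$ and
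\[
\mathfrak m(y)=\int_0^y\mathcal P_0(z)z^{n-1}dz\quad\text{for }y\le1,\qquad\mathfrak m(y)=y^{n-\gamma}\quad\text{for large }y.
\]
Define
\[
\mathfrak M=\tau^{(n-\gamma)/2}\,\mathfrak m(\varrho/\sqrt\tau),\qquad P=\varrho^{1-n}\pa_\varrho\mathfrak M,\qquad V=\varrho^{1-n}\pa_t\mathfrak M-\pa_\varrho P .
\]
Then
\begin{equation}\label{PV}
\pa_tP-\Delta P=\na\cdot\Big(V\frac x\varrho\Big),\qquad\text{and}\qquad V=0\ \text{ for }\varrho\le\sqrt\tau .
\end{equation}
Both $P$ and $V$ are independent of $t$ where $\varrho/\sqrt\tau$ is large. So they are smooth up to $t=1$ away from the point $(0,1)$. By parabolic homogeneity,
\[
c\,\dd^{-\gamma}\le P\le C\dd^{-\gamma},\qquad|\pa_\varrho^j\pa_t^lV|\le C_{jl}\,\dd^{-\gamma-1-j-2l}.
\]

\subsubsection{The ratchet}
We now produce the flux $V$ from an oscillating diffusivity. Let $Q=\tau^{-\gamma/2}\mathcal Q(\varrho/\sqrt\tau)$. Here $\mathcal Q>0$ is smooth, constant on $[0,1]$, equal to a multiple of $y^{-\gamma}$ for large $y$, and so small that $Q\le P/3$. Set
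\[
a=A\varrho^b\cos(\varrho^{-b}),\qquad U=Q-\frac{2}{Ab}\,\varrho V\sin(\varrho^{-b}).
\]
We fix $A$ so large that $Q/2\le U\le3Q/2$. In particular, $c\,\dd^{-\gamma}\le U\le P/2$.

We have $|a|\le A\varrho^b$ and $|a'|\le C/\varrho$. To bound an increment of $a$ over $[\varrho,\varrho+h]$, use the first estimate if $h\ge\varrho^{1+b}$ and the second otherwise. In both cases the increment is at most $Ch^{b/(1+b)}=Ch^\alpha$. Thus $a\in C^\alpha$.

The gradient of $U$ vanishes for $\varrho\le\sqrt\tau$, and elsewhere $\varrho$ is comparable to $\dd$. Each derivative in $\varrho$ costs at most a factor $\dd^{-1-b}$. Hence $f_0:=\pa_tU-\na\cdot((1+a)\na U)$ satisfies
\begin{equation}\label{f0}
|f_0|\le C\dd^{-\gamma-2-2b}=C\dd^{-\gamma r}.
\end{equation}
Differentiating $U$ and using $2\cos^2z=1+\cos2z$, we find
\[
a\,\pa_\varrho U=V+V\cos(2\varrho^{-b})+\mathcal R,
\]
where
\[
\mathcal R=\varrho^b\cos(\varrho^{-b})\Big(A\,\pa_\varrho Q-\frac2b\,\pa_\varrho(\varrho V)\sin(\varrho^{-b})\Big).
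\]
The remainder $\mathcal R$ vanishes for $\varrho\le\sqrt\tau$, and $|\pa_t^l\mathcal R|\le C\dd^{\,b-\gamma-1-2l}$ for $l=0,1$. We remove the last two terms of $a\,\pa_\varrho U$ with the corrector
\[
g(\varrho,t)=\int_\varrho^1(a\,\pa_\varrho U-V)(z,t)\,dz .
\]
Write $\cos(2z^{-b})=-\frac{z^{1+b}}{2b}\,\pa_z\sin(2z^{-b})$ and integrate by parts. With $b'=\min\{b,\gamma/2\}$, this gives
\begin{equation}\label{g}
|g|\le C\dd^{\,b'-\gamma},\qquad|\pa_tg|\le C\dd^{\,b'-\gamma-2}.
\end{equation}
The function $g$ is smooth away from $(0,1)$, and $\na g=Vx/\varrho-a\na U$. Together with \eqref{PV}, this yields
\begin{equation}\label{second}
(\pa_t-\Delta)(P+g-U)=\pa_tg-f_0 .
\end{equation}

\subsubsection{Localisation}
\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume $\eps\le1/2$. Choose $\varrho_0<1/2$ such that $\mathcal B=B_{2\varrho_0}(0)$ has closure in $\Omega$ and $|a|\le\eps$ on $\mathcal B$. Let $0\le\zeta\le1$ be smooth, radial, compactly supported in $\mathcal B$, and equal to $1$ on $B_{\varrho_0}(0)$. Under (D), let $h=e^{-\lambda_1t}\varphi_1$, where $(\lambda_1,\varphi_1)$ is the principal Dirichlet eigenpair of $-\Delta$ and $\varphi_1>0$. Under (N), let $h=1$. Define
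\[
d_1=1+\zeta a,\qquad u_1=\zeta U+(1-\zeta)h,\qquad f=\pa_tu_1-\na\cdot(d_1\na u_1).
\]
Then $f$ vanishes outside $\mathcal B$, equals $f_0$ on $B_{\varrho_0}(0)$, and is bounded in between. By \eqref{f0}, $|f|\le C\dd^{-\gamma r}$.

Next put
\[
e=-f-(\pa_t-\Delta)\big[\zeta(P+g-U)\big].
\]
By \eqref{second}, $e=-\pa_tg$ on $B_{\varrho_0}(0)$. Hence $|e|\le C\dd^{\,b'-\gamma-2}1_{\mathcal B}$. Let $z$ solve $\pa_tz-\Delta z=e$ with $z(0)=0$ and the chosen boundary condition.

For times $t\le1$, the Dirichlet and Neumann heat kernels of $\Omega$ are bounded by $C(|x-x'|^2+t)^{-n/2}$; see \cite[Section 3.2]{Davies}. In the parabolic norm $\|(x,t)\|=(|x|^2+|t|)^{1/2}$, scaling gives
\[
\int_{\R^{n+1}}\|Z-Z'\|^{-n}\,\|Z'\|^{-\mu}\,dZ'\le C\|Z\|^{2-\mu}\qquad\text{for }2<\mu<n+2 .
\]
We may take $\mu=2+\gamma-b'$, because $b'<\gamma<n$. Thus $|z|\le C\dd^{\,b'-\gamma}$. For a constant $K$, set
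\[
u_2=\zeta(P+g-U)+z+Kh,\qquad\text{so that}\qquad\pa_tu_2-\Delta u_2=-f .
\]
Near $(0,1)$, the term $P-U\ge P/2$ dominates $g$ and $z$. On the rest of $\overline{\mathcal B}\times[0,1)$, the term $Kh$ dominates them once $K$ is large. Therefore
\begin{equation}\label{size}
c\,\dd^{-\gamma}\le u_1,u_2\le C\dd^{-\gamma}\qquad\text{on }\overline{\mathcal B}\times[0,1).
\end{equation}
Outside $\mathcal B$, $u_2$ solves the heat equation with non-negative data, so $u_2\ge0$ there as well.

Finally, define
\[
k=\frac{f}{u_1u_2(1+u_1+u_2)^{r-2}}\quad\text{on }\mathcal B\times[0,1),\qquad k=0\quad\text{elsewhere}.
\]
By \eqref{size} and the bound on $f$, the function $k$ is bounded. The pair $(u_1,u_2)$ solves \eqref{BU} on $[0,T]$ for every $T<1$, and it is the only solution with its initial data. By \eqref{size}, $\|u_i(t)\|_{L^\infty}\ge c(1-t)^{-\gamma/2}$. Conditions (F1)--(F5) are immediate from the form of \eqref{BU}.
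\end{proof}

\begin{remark}\label{rem:aut}
Let $\Omega$ be a ball centred at $0$, with (D). Then $k$ is radial. Before its extension by zero to $t\ge1$, it is a locally Lipschitz function of $(|x|^2,t)$ on $\overline\Omega\times[0,1]\setminus\{(0,1)\}$. Add the species $u_3=h$ and $u_4=e^{-\lambda_1t}h$, which solve heat equations with diffusivities $1$ and $2$. Near the support of $k$, the pair $(|x|^2,t)$ is a Lipschitz function of $(u_3,u_4)$. Since $u_1\to\infty$ at $(0,1)$, the range of $u=(u_1,\dots,u_4)$ is closed in $\R^4$, and $k$ is a bounded, locally Lipschitz function of $u$ on this range. Extending it to such a function on $\R^4$ gives blow-up for reactions that depend on $u$ alone.
\end{remark}

\subsection{Systems with entropy: Proof of Theorem \ref{thm4}}\label{s:ent}
\begin{proof}[Proof of Theorem \ref{thm4}]
Put $Z_T=e+\|\rho\|_{L^\infty(Q_T)}$. We use the notation of Subsection \ref{s:pw}. Let $R\le\delta(x_0)/L$ be small and assume $\M(x_0,R)\le NR^{n-\beta}=ER^n$. We claim that
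\begin{equation}\label{entgrad}
\|\na v\|_{L^1(B_{3/4}\times I)}\le C\log Z_T .
\end{equation}

We prove this in the original variables, on the time interval $((t_0-R^2)_+,t_0)$. Let $\zeta$ be supported in $B_R(x_0)$, with $\zeta=1$ on $B_{3R/4}(x_0)$ and $|\na\zeta|\le C/R$. For $0<\eps<1$ put $l_i=\log(u_i+\eps)+\mu_i$, and test the $i$-th equation with $\zeta^2l_i$. The corresponding entropy density is $\sum_i[(u_i+\eps)(l_i-1)+e^{-\mu_i}]\ge0$. Both this density and $\sum_i(u_i+\eps)(1+l_i^2)$ are at most $C(1+\rho)\log^2Z_T$.

By (F1), and by \eqref{E} at the point $(u_i+\eps)_i$,
\[
\sum_iF_i(x,t,u)\,l_i\le C(1+\rho)\log Z_T+o(1)\qquad\text{as }\eps\to0,
\]
uniformly on $Q_T$. Young's inequality for the cut-off and drift terms now gives
\[
\sum_i\iint\zeta^2\frac{|\na u_i|^2}{u_i+\eps}\le C\log^2Z_T\ \sup_t\int_{B_R(x_0)}(1+\rho)+o(1)\le CER^n\log^2Z_T+o(1).
\]
By the Cauchy--Schwarz inequality, $\iint\zeta|\na u|\le CER^{n+1}\log Z_T$. After rescaling, this is \eqref{entgrad}.

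Take $\psi$ as in \eqref{psiR}. In each cell that meets $B_1$, freeze $d_i(\cdot,s)$ at one point of that cell in $B_1$, and call the result $\bar d_i$. Then $|d_i-\bar d_i|\le CR^\alpha$ on $B_1$. Using \eqref{cell} with $d=\bar d_i$, we obtain \eqref{ibp} with $J=-\sum_i(d_i-\bar d_i)\na v_i$. By \eqref{entgrad},
\[
\|J\|_{L^1(B_{3/4}\times I)}\le CR^\alpha\log Z_T .
\]
Lemma \ref{lem:strata} therefore applies with $R_1=c(\log Z_T)^{-1/\alpha}$. It gives \eqref{Mor} with $N=C(1+M_T)(\log Z_T)^{n/\alpha}$. By Proposition \ref{pro:sup},
\[
Z_T\le C(1+M_T)^{\gamma_0}(\log Z_T)^{n\gamma_0/\alpha},
\]
which bounds $Z_T$ in terms of $M_T$.
\end{proof}

\section{Applications to reversible reactions and population models}\label{s:app}
Let $j\ge1$, let $b_1,\dots,b_j$ be positive integers, and consider the reaction
\[
b_1A_1+\dots+b_jA_j\rightleftharpoons A_{j+1}+A_{j+2}.
\]
It includes $A_1+A_2\rightleftharpoons A_3+A_4$. With a rate factor $0\le k\in L^\infty(\Omega\times\R_+)$, the law of mass action gives
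\begin{equation}\label{chem}
F_i=-b_i\mathcal W\quad(i\le j),\qquad F_{j+1}=F_{j+2}=\mathcal W,\qquad\mathcal W=k\Big(\prod_{i\le j}u_i^{b_i}-u_{j+1}u_{j+2}\Big).
\end{equation}
For constant coefficients and $n\le4$, this system was solved in \cite{BDD}.

\begin{theorem}
Assume \eqref{ell}, and let the medium be piecewise $C^\alpha$ for some $\alpha>0$. In every dimension $n\ge2$, and for all bounded non-negative initial data, the system \eqref{Sys}, \eqref{chem} with {\rm(N)} has a unique global solution. This solution is bounded uniformly in time.
\end{theorem}
\begin{proof}
Conditions (F1), (F2) and (F5) are clear. Condition (F3) holds with $c_i=2/(jb_i)$ for $i\le j$, $c_{j+1}=c_{j+2}=1$ and $K_1=K_2=0$. We have $F_i\le Cu_{j+1}u_{j+2}$ for $i\le j$, and $F_1/b_1+F_i=0$ for $i>j$. This is (F4) with $r=2$. Since the logarithm is increasing, $\sum_iF_i\log u_i\le0$. Theorem \ref{thm4} applies.
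\end{proof}

Next we consider Lotka--Volterra interactions with bounded measurable rates,
\begin{equation}\label{LV}
F_i=u_i\Big(g_i(x,t)+\sum_jk_{ij}(x,t)u_j\Big),\qquad\sum_{i,j}k_{ij}u_iu_j\le0\quad\text{for }u\in\R^m_+ .
\end{equation}

\begin{theorem}
Let $n\ge3$ and assume \eqref{ell}. The system \eqref{Sys}, \eqref{LV} is globally well posed in every piecewise Lipschitz medium, with {\rm(D)} or {\rm(N)}. With {\rm(D)}, it is also globally well posed in every $C^\alpha$ medium with $\alpha>1-2/n$. For each $0<\alpha<1-2/n$, there are a time-independent $C^\alpha$ medium and a two-species system \eqref{LV} with a solution that blows up in finite time.
\end{theorem}
\begin{proof}
Conditions (F1)--(F5) hold with $c_i=1$ and $r=2$, so Theorems \ref{thm1} and \ref{thm2} apply. For $r=2$, the system \eqref{BU} has the form \eqref{LV}, with $g_i=k_{ii}=0$ and $k_{12}=-k_{21}=k$.
\end{proof}

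\section{Two technical lemmas}\label{s:tech}
The first lemma provides one test function for all diffusivities at once. Comparison with heat kernels is used for a related purpose in \cite{BDD}.

\begin{lemma}\label{lem:barrier}
There are $c_0,C_0>0$, depending only on $n,\lambda,\Lambda$, with the following property. For each $\theta\in(0,1/4)$ there is a smooth function $\Phi\ge0$ on $\R\times[-1,0]$, with $\Phi(\xi,s)=0$ for $\xi\ge1/4$, such that $\phi(y,s)=\Phi(|y|^2,s)$ satisfies
\[
\pa_s\phi+d\,\Delta\phi\le C_0\ \text{ for all }d\in[\lambda,\Lambda],\qquad\phi(\cdot,-1)\le C_0,\qquad\phi(\cdot,0)\ge c_0\theta^{\beta-n-\kappa}\ \text{ on }B_\theta .
\]
\end{lemma}
\begin{proof}
Let $H_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/(4t)}$, $a=\lambda/2$ and $b=2\Lambda$. Put
\[
G(y,\tau)=\int_{a\tau}^{b\tau}H_t(y)\,dt .
\]
Then $\pa_\tau G=bH_{b\tau}-aH_{a\tau}$ and $\Delta G=H_{b\tau}-H_{a\tau}$. For $d\in[\lambda,\Lambda]$ it follows that
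\[
-\pa_\tau G+d\,\Delta G=-(b-d)H_{b\tau}-(d-a)H_{a\tau}\le-\Lambda H_{b\tau}.
\]
For $a\tau\le t\le b\tau$ we have $H_t\le(b/a)^{n/2}H_{b\tau}$. By \eqref{kappa}, this gives $\kappa G\le\Lambda\tau H_{b\tau}$. Hence $\Psi=\tau^{-\kappa}G$ satisfies
\[
-\pa_\tau\Psi+d\,\Delta\Psi\le0,\qquad\Psi(y,\theta^2)=\theta^{\beta-n-\kappa}\,\Psi(y/\theta,1).
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/16]$ and to $0$ on $[1/4,\infty)$. Set
\[
\phi(y,s)=\chi(|y|^2)\,\Psi(y,\theta^2-s).
\]
Replacing $|y|^2$ by $\xi\in\R$ in this formula defines $\Phi$. By Gaussian decay, $\Psi$ and $\na\Psi$ are bounded for $1/4\le|y|\le1/2$ and $0<\tau\le2$. So the terms containing derivatives of $\chi$ are bounded independently of $\theta$. The other two estimates are immediate.
\end{proof}

The second lemma adapts the squared distance to curved interfaces. It rests on Whitney's extension theorem, in the following form \cite[Chapter VI, Theorem 4]{Stein}. Let $\Sigma\subset\R^n$ be closed, and let $G:\Sigma\to\R^n$ satisfy, for all $y,y'\in\Sigma$,
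\begin{equation}\label{Wh}
|G(y)|\le K,\qquad|G(y)-G(y')|\le K|y-y'|,\qquad|G(y)\cdot(y'-y)|\le K|y-y'|^2 .
\end{equation}
Then there is a function $\chi$ with $\|\chi\|_{C^{1,1}(\R^n)}\le C_nK$ such that $\chi=0$ and $\na\chi=G$ on $\Sigma$.

\begin{lemma}\label{lem:tangent}
Let $\mathcal H$ be a finite set of hyperplanes through $0$, and let $L\ge1$. Let $Y:B_{2L^2}\to\R^n$ be $C^2$ and $L$-bi-Lipschitz, with $Y(0)=0$ and $|D^2Y|\le\eps\le1$. Then there is a function $\psi$ with
\[
\big\|\psi-|y|^2\big\|_{C^{1,1}(\R^n)}\le C\eps,\qquad C=C(n,L,\mathcal H),
\]
such that $\na\psi$ is tangent to $Y^{-1}(H)$ on $Y^{-1}(H)\cap B_1$ for every $H\in\mathcal H$.
\end{lemma}
\begin{proof}
Call \emph{flats} the intersections of one or more members of $\mathcal H$. The set $\mathcal D=Y^{-1}(\overline{B}_L)$ is compact, and $B_1\subset\mathcal D\subset\overline B_{L^2}$. For a flat $\Pi$, let $M_\Pi=\mathcal D\cap Y^{-1}(\Pi)$; this set contains $0$. Let $P_\Pi(y)$ be the orthogonal projection onto $DY(y)^\top\Pi^\perp$, which for $y\in M_\Pi$ is the normal space of $Y^{-1}(\Pi)$. The map $P_\Pi$ is $C\eps$-Lipschitz. Applying Taylor's formula to $\xi\cdot Y$ with $\xi\in\Pi^\perp$, we get
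\begin{equation}\label{Tay}
|P_\Pi(y)(y'-y)|\le C\eps|y-y'|^2\qquad\text{for }y,y'\in M_\Pi .
\end{equation}

Suppose that $\|\psi-|y|^2\|_{C^{1,1}}\le C\eps$, and put $G_\Pi=P_\Pi\na\psi$. Then $G_\Pi$ satisfies \eqref{Wh} on $M_\Pi$ with $K=C\eps$. Indeed, the first bound follows from \eqref{Tay} with $y'=0$. The third follows from \eqref{Tay} because $G_\Pi=P_\Pi G_\Pi$. For the second, write
\[
P_\Pi(y)y-P_\Pi(y')y'=P_\Pi(y)(y-y')+\big(P_\Pi(y)-P_\Pi(y')\big)y'
\]
and use \eqref{Tay} again; the part coming from $\psi-|y|^2$ is $C\eps$-Lipschitz.

We start from $\psi=|y|^2$ and correct it successively for $k=0,\dots,n-1$. Assume that $G_\Pi=0$ on $M_\Pi$ for all flats of dimension less than $k$. Let $\Sigma$ be the union of the sets $M_\Pi$ with $\dim\Pi\le k$, and put $G=G_\Pi$ on each of them.

Let $\Pi\ne\Pi'$ be flats of dimension at most $k$. Then $\dim(\Pi\cap\Pi')<k$. On $M_\Pi\cap M_{\Pi'}=M_{\Pi\cap\Pi'}$, the vector $\na\psi$ is therefore tangent to $Y^{-1}(\Pi\cap\Pi')$, and both $G_\Pi$ and $G_{\Pi'}$ vanish. So $G$ is well defined.

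Now let $y\in M_\Pi$ and $y'\in M_{\Pi'}$. Project $Y(y)$ orthogonally onto $\Pi\cap\Pi'$. By \eqref{sep}, this gives a point $y''\in M_{\Pi\cap\Pi'}$ with $|y-y''|\le C|y-y'|$. Since $G(y'')=0$, we obtain $|G(y)|\le C\eps|y-y'|$. The same bound holds for $G(y')$. Thus \eqref{Wh} holds on all of $\Sigma$ with $K=C\eps$.

Let $\chi$ be the Whitney extension, and replace $\psi$ by $\psi-\chi$. On $M_\Pi$ with $\dim\Pi\le k$, the new function satisfies $P_\Pi\na\psi=G_\Pi-P_\Pi G_\Pi=0$. It still differs from $|y|^2$ by at most $C\eps$ in $C^{1,1}$. The step $k=n-1$ gives the lemma.
\end{proof}

\end{document}
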